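# Sharp limit on quasiparticle-induced decoherence of a driven superconducting qubit

Claude

*Autonomous unpublished manuscript*

**Abstract.** A microwave drive can push a quasiparticle across a gap-engineered Josephson junction, or break a Cooper pair there, once $n$ photons supply the missing energy. For a sinusoidal tone, the qubit relaxation rate then scales as the $n$-th power of the ac-Stark shift, and this has been regarded as a fundamental limit. We minimize the rate over all weak waveforms with the same period and Stark shift. For $n\ge2$ and a generic drive frequency, the minimum scales as the power $2n-2$, for both mechanisms and at any flux bias. We construct waveforms that reach it and prove that none does better, prefactor included. The known limit is thus optimal for $n=2$ and is beaten parametrically for every $n\geq3$. For a strong fast drive, we give a near-optimal waveform in closed form, with a matching lower bound. For $n=1$, we replace the known estimate of the readout error by a sharp bound that decreases with readout time.

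---

Quasiparticles (QPs) relax a superconducting qubit when they tunnel through its Josephson junction [1]. A difference $\delta\Delta=\Delta_R-\Delta_L$ between the gaps of the two leads stops this tunneling in an idle qubit [2]. Creating new QPs costs the even larger energy $2\overline\Delta=\Delta_L+\Delta_R$.

A drive can overcome both thresholds. Kishmar *et al.* [3] found the rates of photon-assisted tunneling and of multiphoton pair breaking in a flux-tunable transmon. If $n$ photons are needed, the rate is proportional to $|\omega_{\rm ac}|^n$, where $\omega_{\rm ac}$ is the ac-Stark shift. Chowdhury *et al.* [4] computed pair-breaking rates at arbitrary amplitude by Floquet numerics. Both works present their rates as fundamental limits. These limits affect high-frequency readout [5] and circuits whose Josephson potential is reshaped by a strong drive [6–8].

The rates in Refs. [3,4,8] were evaluated for a sinusoidal tone. In other systems, a second phase-locked tone is known to reduce photon-assisted noise [9] and to cancel a chosen absorption amplitude [10–12]. How small can the QP-induced rate be made if the whole waveform is free?

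In this Letter we solve that optimization problem within the model of Ref. [3]. Harmonics of the drive can cancel all processes with $n,\dots,2n-3$ photons at once, but not the process with $2n-2$ photons. The idea of cancellation by an added tone is due to the works just cited. To our knowledge, the optimal order, the optimal waveforms and the lower bounds are new.

*Model* — We consider a transmon with charging energy $E_C$ and two junctions $j=1,2$. It is driven by a phase $\varphi_{\rm d}(t)$ of period $2\pi/\omega_{\rm d}$ and arbitrary shape. We set $\hbar=1$ and $z=e^{-i\omega_{\rm d}t}$. For a periodic function we write $g=\sum_k g_kz^k$, and $\langle g\rangle$ is its time average.

The phase across junction $j$, drive included, is $\theta_j+\hat\phi$. The static parts depend on the flux $\Phi$ and obey $\sum_jE_{Jj}e^{i\theta_j}=E_J>0$. We define

$$\omega_{\rm q}=\sqrt{8E_CE_J},\qquad \nu=\omega_{\rm q}/\omega_{\rm d},\qquad \lambda=(E_{J1}+E_{J2})/E_J .$$

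To lowest order in tunneling, the rate of a transition between two Floquet states is [1,3,4,13]

$$\Gamma=\sum_{j,k}\frac{8E_{Jj}}{\pi}\Big\{|M^{\sin}_{jk}|^2\,\Sigma_{\sin}(\Omega_k)+|M^{\cos}_{jk}|^2\,\Sigma_{\cos}(\Omega_k)\Big\}.\tag{1}$$

Here $M^{\sin}_{jk}$ and $M^{\cos}_{jk}$ are the $k$-th harmonics of the matrix elements of the sine and cosine of $(\theta_j+\hat\phi)/2$, and $\Omega_k$ is the energy given to the QPs. The pair $(\Sigma_{\sin},\Sigma_{\cos})$ equals $x_{\rm QP}(S_+,S_-)$ for tunneling of cold QPs of density $x_{\rm QP}$. It equals $(\tilde S_-,\tilde S_+)$ for pair breaking. The structure factors vanish below $\delta\Delta$ and $2\overline\Delta$, respectively. Above these thresholds,

$$S_\pm=\frac{\Delta_L}{2\overline\Delta}\Big(\frac{\Omega+2\overline\Delta}{\Omega-\delta\Delta}\Big)^{\pm1/2},\qquad
\tilde S_\pm=\int_{\Delta_L}^{\Omega-\Delta_R}\frac{d\varepsilon}{\overline\Delta}\,\frac{\varepsilon(\Omega-\varepsilon)\pm\Delta_L\Delta_R}{\sqrt{\varepsilon^2-\Delta_L^2}\sqrt{(\Omega-\varepsilon)^2-\Delta_R^2}}.\tag{2}$$

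We treat each mechanism separately and assume that no $\Omega_k$ lies exactly at the threshold. We denote by $n$ the smallest allowed photon number and put $m=n-1$.

To leading order in $E_C/E_J$, the phase is a classical trajectory plus a small quantum oscillation:

$$\hat\phi=\phi(t)+\sqrt{\omega_{\rm q}/2E_J}\,\big[\hat b\,f(t)e^{-i\tilde\omega t}+{\rm h.c.}\big],\qquad \tilde\omega=\omega_{\rm q}+\omega_{\rm ac}.$$

The periodic functions $\phi$ and $f$ satisfy

$$\ddot\phi+\omega_{\rm q}^2\sin\phi=-\ddot\varphi_{\rm d},\qquad (i\partial_t+\tilde\omega)^2f=\omega_{\rm q}^2 f\cos\phi ,\tag{3}$$

with $\sum_k(\tilde\omega+k\omega_{\rm d})|f_k|^2=\omega_{\rm q}$. We assume the trajectory is stable. Any periodic $\phi$ with $\langle\sin\phi\rangle=0$ is produced by some drive, which can be read off Eq. (3). We therefore optimize over $\phi$ itself.

For qubit relaxation, we expand the operators in Eq. (1) to first order in $\hat b$. The matrix elements become linear combinations of

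$$c=f\cos(\phi/2),\qquad s=f\sin(\phi/2),$$

with coefficients $\cos(\theta_j/2)$ and $\sin(\theta_j/2)$. Cross terms drop out of the sum over $j$, because $\sum_jE_{Jj}\sin\theta_j=0$. This leaves

$$\Gamma_{1\to0}=\frac{\omega_{\rm q}}{2\pi}\sum_{k\ge n}\Big\{K_c(\Omega_k)|c_k|^2+K_s(\Omega_k)|s_k|^2\Big\},\tag{4}$$

where $\Omega_k=k\omega_{\rm d}+\tilde\omega$ and $K_{c,s}=(\lambda\pm1)\Sigma_{\sin}+(\lambda\mp1)\Sigma_{\cos}$.

The excitation rate follows from $f\to f^*$ and $\tilde\omega\to-\tilde\omega$. Events that preserve the qubit state have rate $\Gamma_{i\to i}$. It follows from $f\to1$, $\Omega_k\to k\omega_{\rm d}$, $K_c\leftrightarrow K_s$ and $\omega_{\rm q}\to8E_J$.

*Multiphoton amplitudes* — Let $y_k=i\phi_k/2$. We call the drive weak if $\eta=\sum_{k\neq0}|y_k|\ll1$, and we exclude the parametric resonances at integer $2\nu$. To leading order, the Stark shift is given by

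$$\epsilon\equiv\frac{|\omega_{\rm ac}|}{2\omega_{\rm q}}=\sum_{k\geq1}|y_k|^2 .\tag{5}$$

The leading amplitudes involve only absorption of photons (Sec. I of the Supplement). They are obtained by keeping the positive-frequency part $Y=\sum_{k\ge1}y_kz^k$ of the trajectory, as in Brown's summation of tree diagrams [14]. Then $f$, $c$ and $is$ become power series $F=1+\dots$, $C=F\cosh Y$ and $G=F\sinh Y$. The second of Eqs. (3) gives

$$F_k=2D_k\,[G^2/F]_k,\qquad C=\sqrt{F^2+G^2},\qquad D_k=\frac{\nu^2}{k(k+2\nu)} .\tag{6}$$

Any $G$ determines $F$, $C$ and $Y={\rm arsinh}(G/F)$ order by order.

For a sinusoidal drive, the first of Eqs. (3) imposes $2k^2y_k=\nu^2[\sinh2Y]_k$ for $k\geq2$. Hence

$$\Gamma^{\rm sin}_{1\to0}=\frac{\omega_{\rm q}}{2\pi}\,\mu_n^2\,K(\Omega_n)\,\epsilon^n,\qquad \mu_n=[Fe^Y]_n/y_1^n,\tag{7}$$

with $K=K_c$ for even $n$ and $K=K_s$ for odd $n$. The values $\mu_1=1$, $\mu_2=\frac12(1+4D_2)$ and $\mu_n|_{\nu=0}=1/n!$ reproduce Eqs. (7), (10) and (13) of Ref. [3].

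The factorial in the last of these is specific to a fast drive. As $\nu\to1$, the equations are solved by $Y=2\,{\rm artanh}(y_1z/2)$ and $F=(1-y_1^2z^2/4)^{-1}$. Then $Fe^Y=(1-y_1z/2)^{-2}$, so $\mu_n=(n+1)/2^n$. The rate exceeds the fast-drive formula by the factor $[(n+1)!/2^n]^2$.

*Optimal waveform* — We now free the harmonics and take $n\ge2$. The amplitudes $s_k$ above threshold vanish if $G$ is a polynomial of degree $m$. The amplitudes $c_k$ are harder to remove, since $c_k$ has no term linear in $y_k$. However, the coefficients $G_2,\dots,G_m$ lie below threshold and are still at our disposal. After scaling $G_1$ to one, we use them to impose $m-1$ conditions:

$$G=z+G_2z^2+\dots+G_mz^m,\qquad C_{m+1}=\dots=C_{2m-1}=0 .\tag{8}$$

Let $\zeta_n(\nu)$ be the smallest $|C_{2m}|$ among the solutions. Our main result is

$$\boxed{\;\min\,\Gamma_{1\to0}=\frac{\omega_{\rm q}}{2\pi}\,\zeta_n^2(\nu)\,K_c(\Omega_{2n-2})\left(\frac{|\omega_{\rm ac}|}{2\omega_{\rm q}}\right)^{2n-2}.}\tag{9}$$

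Its precise meaning is as follows. For each $n$, and for all nonresonant $\nu$ outside a finite set:

1. Equation (8) has a solution, and $\zeta_n>0$.
2. There are waveforms whose rate, divided by the right side of Eq. (9), tends to one as $\eta\to0$.
3. For every family of waveforms with $\eta\to0$, this ratio is at least $1-o(1)$.

The third statement makes no assumption about the number of harmonics or their relative sizes. All three are proved in Secs. II and III of the Supplement.

For $n=2$, Eq. (8) leaves only $G=z$. For $n=3$, it reads $C_3=(1+4D_3)G_2=0$, so again $G=z$. Equation (6) then gives

$$\zeta_2=\tfrac12(1+4D_2),\qquad \zeta_3=\tfrac18+D_2(1+4D_4).\tag{10}$$

Neither case has exceptional values of $\nu$. Since $\zeta_2=\mu_2$, the two-photon rate of a sinusoid is a true bound for all weak waveforms of that period. For $n=3$, the optimal trajectory is, to leading order in each harmonic,

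$$\phi=a\cos\omega_{\rm d}t+\frac{a^3}{96}(1+12D_2)\cos3\omega_{\rm d}t .$$

For a fast drive, $\nu\to0$, Eq. (8) can be solved for every $n$. In this limit $F=1$ and $C^2-G^2=1$. Let $\bar C$ be $C$ truncated at degree $m$. Equation (8) is then equivalent to the polynomial identity

$$(\bar C+G)(\bar C-G)=1-2C_{2m}z^{2m}.\tag{11}$$

The inverse roots of the right side form a regular $2m$-gon of radius $|2C_{2m}|^{1/2m}$. A solution assigns $m$ of its vertices to the first factor, and their sum is $-G_1=-1$. At a given radius, the modulus of the sum is largest for $m$ consecutive vertices, where it equals the radius divided by $\sin(\pi/2m)$. Therefore

$$\zeta_n(0)=\frac12\sin^{2n-2}\!\Big(\frac{\pi}{2n-2}\Big).\tag{12}$$

Apart from a ratio of structure factors, the minimal rate is $(n!\,\zeta_n)^2\epsilon^{n-2}$ times the sinusoidal one. Take $|\omega_{\rm ac}|/\omega_{\rm q}=7\cdot10^{-3}$, the value used in Fig. 1(c) of Ref. [3]. The factor is then $2\cdot10^{-3}$ for $n=3$, $4\cdot10^{-7}$ for $n=4$, and $3\cdot10^{-11}$ for $n=5$.

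*Strong drive* — The weak-drive assumption can be dropped whenever $f$ is constant. This covers state-preserving events at any $\nu$. It also covers all transitions in the fast-drive limit, in any circuit, because $u=e^{i\phi/2}$ and $u^*$ then multiply static matrix elements. The rates are governed by the weight of $u$ above threshold,

$$\mathcal W=\sum_{|k|>m}|u_k|^2 .\tag{13}$$

For example, $\Gamma_{i\to i}=(2E_J/\pi)\bar K\,\mathcal W$, where $\bar K$ is a weighted average of the $K_{c,s}(\Omega_k)$ with $k\geq n$. A sinusoidal trajectory of amplitude $a$ has the Tien–Gordon weight $\mathcal W=2\sum_{k\geq n}J_k^2(a/2)$ [15].

We fix the amplitude $a=2|\phi_1|$ of the fundamental and consider

$$\phi_*(t)=4\sum_{k=1,3,5,\dots}\frac{\rho^k\cos k\omega_{\rm d}t}{k\sin(\pi k/2m)},\qquad \rho=\frac a4\sin\frac{\pi}{2m}<1 .\tag{14}$$

To bound its weight, define $A(z)=\prod_{j=1}^m(1+i\rho e^{i\vartheta_j}z)$ with $\vartheta_j=\pi(2j-m-1)/2m$. The function $P=A(z)[A(-z)]^*$ contains only harmonics with $|k|\le m$. Expanding $\ln A$ and using $\sum_je^{ik\vartheta_j}=\sin(\pi k/2)/\sin(\pi k/2m)$, we find $2\arg P=\phi_*$. Thus $u=P/|P|$.

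The modulus $|P|=|1+(\rho z)^{2m}|$ is almost constant. We have $\langle|P|^2\rangle=1+\rho^{4m}$, and Parseval's identity for $[1+(\rho z)^{2m}]^{1/2}$ gives $\langle|P|\rangle\geq1+\rho^{4m}/4$. Consequently,

$$\mathcal W[\phi_*]\le\min_\gamma\langle|u-\gamma P|^2\rangle=1-\frac{\langle|P|\rangle^2}{\langle|P|^2\rangle}\le\frac{\rho^{4m}}2 .$$

No waveform does substantially better. Consider all trajectories with the same $a$ and with $\langle\dot\phi^2\rangle^{1/2}\le4m\omega_{\rm d}$. The last condition allows rms voltages up to about twice the threshold. It excludes rapid $4\pi$ jumps, which change $a$ but not $u$. In Sec. IV of the Supplement we prove

$$\big[1-\rho^2-o(1)\big]\frac{\rho^{4m}}{2}\;\le\;\min\mathcal W\;\le\;\frac{\rho^{4m}}{2}.\tag{15}$$

The term $o(1)$ vanishes when $\rho^m\to0$ with $\rho$ bounded away from one. The amplitude $a$ need not be small. Indeed, for pair breaking at large $m$, $\rho\approx\pi eV_1/8\overline\Delta$, where $V_1$ is the voltage amplitude of the fundamental. Equation (15) therefore extends to voltages of the order of the gap.

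*One-photon process* — For $n=1$, a weak drive has $\sum_{k\geq1}|s_k|^2\simeq\epsilon$, so no waveform changes the power law $\Gamma_{1\to0}=\alpha|\omega_{\rm ac}|x_{\rm QP}$. Reference [3] estimates the readout error as $\alpha x_{\rm QP}|\omega_{\rm ac}|t_{\rm RO}$, with $|\omega_{\rm ac}|t_{\rm RO}$ fixed by the signal-to-noise ratio. This estimate can still be beaten, because only the Stark shift *in the excited state* causes relaxation. The principle is that of interaction-free measurement [16].

Consider a coherently driven linear resonator with linewidth $\kappa$ and dispersive shift $\chi$. Let $\beta_0$ and $\beta_1$ be its amplitudes for the two qubit states, in the frame rotating at its ground-state frequency. For any pulse, $\delta=\beta_0-\beta_1$ obeys $\dot\delta+\kappa\delta/2=i\chi\beta_1$. The signal-to-noise ratio fixes $\mathcal N=\kappa\int|\delta|^2dt$.

If the resonator is empty at both ends of the readout, Wirtinger's inequality gives

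$$\chi^2\!\int|\beta_1|^2dt=\int\Big(|\dot\delta|^2+\frac{\kappa^2}{4}|\delta|^2\Big)dt\ \geq\ \Big(\frac{\pi^2}{t_{\rm RO}^2}+\frac{\kappa^2}4\Big)\frac{\mathcal N}{\kappa}\ \geq\ \frac{\pi\mathcal N}{t_{\rm RO}} .$$

Since $|\omega_{\rm ac}|=|\chi||\beta_1|^2$, the relaxation probability obeys

$$p_{1\to0}\geq\frac{\pi\,\alpha\,x_{\rm QP}\,\mathcal N}{|\chi|\,t_{\rm RO}} .\tag{16}$$

Equality is approached for $\delta\propto\sin(\pi t/t_{\rm RO})$ and $\kappa t_{\rm RO}=2\pi$.

The equation for $\delta$ also gives $\mathcal N\le2|\chi|\int|\beta_0\beta_1|dt$. A readout with equal photon numbers in the two states thus has $p_{1\to0}\geq\alpha x_{\rm QP}\mathcal N/2$, which is the duration-independent limit of Ref. [3]. For $|\chi|t_{\rm RO}>2\pi$, Eq. (16) is lower by the factor $|\chi|t_{\rm RO}/2\pi$. The price is a larger photon number in the ground state, so the gain is useful when one-photon excitation is below its threshold.

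*Discussion and conclusions* — We have found the smallest QP-induced relaxation rate compatible with a given drive period and Stark shift, Eq. (9). Its strong-drive counterpart is Eq. (15). For $n\geq3$, both lie parametrically below the sinusoidal rates.

The most direct application is to circuits that use a fast drive to cancel the Josephson potential, $\langle\cos\phi\rangle=0$ [6–8]. Take $n=4$, which corresponds to aluminum driven near $25$ GHz. A sinusoid needs $a=2.405$ and has $\mathcal W\approx5\cdot10^{-5}$. The waveform (14) has a third harmonic $a_3=a^3/384$, and $\langle\cos\phi_*\rangle\approx J_0(a)+a_3J_3(a)$ vanishes at $a\approx2.42$. There $\mathcal W\le3\cdot10^{-7}$. A distortion of under two percent thus removes more than 99% of the pair-breaking weight.

In readout, the added harmonic must be locked to a resonator field whose phase depends on the qubit state. For $n=3$, one tone can match both fields in the steady state. If $|\chi|=\sqrt3\,\kappa$ and the probe lies midway between the two resonances, the fields have equal moduli and phases $\pm\pi/3$. Then $\beta_0^3=\beta_1^3$.

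At finite $\nu$, the optimum is reached for one transition at a time, although the others are also reduced when $\nu$ is small. With the $n=3$ waveform tuned for relaxation, Eq. (6) shows that three-photon excitation retains a fraction $\approx36\nu^6$ of its sinusoidal rate. State-preserving events retain $\approx9\nu^4$. The cancellation also needs calibrated harmonics above the threshold frequency. For $n=3$, a relative error $\sigma$ in the third harmonic restores a fraction $\sim\sigma^2$ of the rate.

Like Ref. [3], we work to leading order in tunneling and in $E_C/E_J$, with an instantaneous Josephson potential. Small corrections to the polynomials $C_k$, such as those from junction retardation [17], shift the solutions of Eq. (8) without destroying them (Sec. II). Hot QPs and higher-order tunneling add separate rates, which we have not evaluated. Finally, one experiment at very strong drive found less loss than Eq. (2) predicts [18]. The bound (15) does not involve the structure factors and is unaffected by that discrepancy.

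---

# Supplemental Materials

## I. Expansion in the drive harmonics

Let $\tilde\nu=\tilde\omega/\omega_{\rm d}$ and temporarily set $f_0=1$. Equation (3) and the condition $\langle\sin\phi\rangle=0$ become

$$\phi_0=\langle\phi-\sin\phi\rangle,\qquad \tilde\nu^2-\nu^2=\nu^2\langle(\cos\phi-1)f\rangle,\qquad f_{k\neq0}=\frac{\nu^2[(\cos\phi-1)f]_k}{(k+\tilde\nu)^2-\nu^2}.\tag{S1}$$

For non-integer $2\nu$, the denominators are bounded away from zero. The norm $\sum_k|g_k|$ is submultiplicative, and the right sides are at least quadratic in $\phi$. So for small $\eta$, Eq. (S1) defines a contraction in this norm. Its solution is analytic in the variables $y_j$, $j\ne0$, treated as independent.

We have $f=1+O(\eta^2)$, so $\omega_{\rm ac}=-\frac14\omega_{\rm q}\langle\phi^2\rangle[1+O(\eta^2)]$. This is Eq. (5). Restoring the normalization of $f$ multiplies all amplitudes by a common factor $1+O(\eta^2)$, which we drop.

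Analyticity and invariance under time translations give

$$is_k=y_k+\sum_{N\geq2}\ \sum_{j_1+\dots+j_N=k}T_{j_1\dots j_N}\,y_{j_1}\cdots y_{j_N},\qquad |T_{j_1\dots j_N}|\le B^N .\tag{S2}$$

The bound is Cauchy's estimate, with $B$ depending only on $\nu$. For $k\neq0$, $c_k$ has an expansion of the same form without the linear term.

If all $y_j$ with $j<0$ are set to zero, then $\phi_0=0$, $\tilde\nu=\nu$, and Eq. (S1) reduces to Eq. (6). The monomials with only positive indices therefore add up to $G_k$ and $C_k$.

Two further facts follow from Eq. (6). First, $G_k$ equals $y_k$ plus a polynomial in $y_1,\dots,y_{k-1}$, so the change of variables $y\to G$ is invertible. Second, $C_k$ is a polynomial in $G_1,\dots,G_{k-1}$, which is multiplied by $w^k$ under $G_j\to w^jG_j$.

## II. Solutions of Eq. (8)

Let $G=G_1z+\dots+G_mz^m$ with complex coefficients. We need two properties:

- **(A)** $C_{m+1}=\dots=C_{2m}=0$ only for $G=0$.
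- **(B)** Equation (8) has a solution.

Both hold at $\nu=0$. If $C_{2m}=0$, the two polynomial factors in Eq. (11) are constants, so $G=0$. A solution of Eq. (8) was constructed after Eq. (11).

For general $\nu$, substitute $G_j=t_j^j$. Then $C_{m+1},\dots,C_{2m}$ are $m$ homogeneous polynomials in $m$ variables. They have a common nonzero root exactly when their resultant vanishes [19]. The resultant is a rational function of $\nu$ that is nonzero at $\nu=0$. Hence (A) fails for at most finitely many $\nu$.

Under (A), Eq. (8) has finitely many solutions. Otherwise its solutions would contain a curve in the projective space of the $t_j$. That curve would meet the hypersurface $C_{2m}=0$, contradicting (A).

An isolated zero of a square system of holomorphic equations has positive topological degree [20]. It therefore survives any sufficiently small continuous perturbation of the equations. In particular, (B) holds near $\nu=0$. The set of $\nu$ satisfying (B) is the projection of an algebraic set onto a line, so by Chevalley's theorem it is finite or has finite complement. Hence (B) also fails for at most finitely many $\nu$. Together, (A) and (B) give $0<\zeta_n<\infty$.

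The function $\zeta_n(\nu)$ is continuous at $\nu=0$. Survival of the solutions gives $\limsup\zeta_n(\nu)\le\zeta_n(0)$. By (A) and compactness, solutions of Eq. (8) obey $|C_{2m}|\geq{\rm const}\cdot\max_j|G_j|^{2m/j}$ uniformly near $\nu=0$. The minimizers are therefore bounded, and their limits solve Eq. (8) at $\nu=0$. This gives the opposite inequality.

For $n=2$ and $n=3$, both properties hold for every $\nu\geq0$. This follows from Eq. (10), together with the value $C_4=\frac12(1+4D_4)G_2^2$ at $G_1=0$.

## III. Proof of Eq. (9)

We assume (A) and (B). By Eq. (2), the weights $K_{c,s}(\Omega_k)$ with $k\geq n$ are bounded below by a positive constant and grow at most linearly in $k$.

### The minimum is attained

Take a solution of Eq. (8) with $|C_{2m}|=\zeta_n$. Consider trajectories with $y_k=r^k\bar y_k$ for $1\le k\le2m$, with $\bar y_1=1$ and no higher harmonics.

A monomial in Eq. (S2) that contains a negative index has $\sum_i|j_i|\geq k+2$. So as $r\to0$, we have $is_k/r^k\to G_k(\bar y)$ and $c_k/r^k\to C_k(\bar y)$, uniformly for bounded $\bar y$.

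Now impose the exact conditions

$$s_k=0\quad(m<k\le2m),\qquad c_k=0\quad(m<k<2m).$$

These are $2m-1$ equations for the $2m-1$ unknowns $\bar y_2,\dots,\bar y_{2m}$. After division by $r^k$, they are a small continuous perturbation of a polynomial system for which the chosen solution is an isolated zero. By Sec. II, they have solutions converging to it.

For these waveforms, $\epsilon\simeq r^2$ and $|c_{2m}|\simeq\zeta_nr^{2m}$. By Eq. (S2), the amplitudes with $k>2m$ are bounded by $({\rm const}\cdot r)^k$ and are negligible in Eq. (4). The rate is thus given by Eq. (9).

### No waveform does better

Take any sequence of waveforms with $\eta\to0$. We may assume $\Gamma_{1\to0}=O(\epsilon^{2m})$, since otherwise there is nothing to prove. Equation (4) then gives

$$|c_k|,\ |s_k|=O(\epsilon^m)\quad\text{uniformly in }k>m.\tag{S3}$$

Define

$$r=\max\big(\epsilon^{1/2},\ \max_{1\le k\le m}|y_k|^{1/k}\big),\qquad X_l=\sup_{k\geq l}|y_k| .$$

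Note that $r\to0$ and $|y_{-k}|=|y_k|$.

*Step 1: $X_l=O(r^l)$ for $l\le2m$.* The case $l=1$ follows from Eq. (5). Suppose the claim holds below $l$, and let $k\geq l$. If $k\le m$, then $|y_k|\le r^l$ by definition. If $k>m$, we solve Eq. (S2) for its linear term and split the nonlinear monomials into two groups.

- Monomials with some $|j_i|\geq l$ add up to at most $X_l\sum_{N\geq2}NB^N\eta^{N-1}=O(\eta)X_l$.
- In the others, each factor is at most $({\rm const}\cdot r)^{|j_i|}$, and $\sum_i|j_i|\geq l$. They are bounded by a convergent power series in $r$ that starts at order $l$.

With Eq. (S3), this gives $X_l\le O(r^l)+O(\eta)X_l$, which proves the claim.

*Step 2: reduction to Eq. (6).* Let $1\le k\le2m$, and consider the monomials that contain a negative index. Those with some $|j_i|\geq2m$ add up to $O(\eta r^{2m})$. The others add up to $O(r^{k+2})$. Therefore

$$is_k=G_k+o(r^k),\qquad c_k=C_k+o(r^k).\tag{S4}$$

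By Step 1, we can pass to a subsequence on which $G_k/r^k\to\bar G_k$. Equations (S3) and (S4) imply $\bar G_k=0$ and $C_k(\bar G)=0$ for $m<k<2m$.

*Step 3: $r=O(\epsilon^{1/2})$.* Suppose instead that $\epsilon/r^2\to0$ on a subsequence. Then Eq. (S3) also gives $C_{2m}(\bar G)=0$, so $\bar G_1=\dots=\bar G_m=0$ by (A). It follows that $y_k/r^k\to0$ for all $k\le m$. This contradicts the definition of $r$.

*Step 4: the prefactor.* We now have $\sum_{k\geq2}|y_k|^2\le\eta X_2=o(\epsilon)$, so $|y_1|^2\simeq\epsilon$. Repeat Step 2, rescaling by $y_1^k$ instead of $r^k$. Every limit point has $\bar G_1=1$ and solves Eq. (8). Hence $|c_{2m}|\geq[\zeta_n-o(1)]\,\epsilon^m$. Keeping only this term in Eq. (4) gives the lower bound. ∎

## IV. Proof of Eq. (15)

### Properties of the waveform (14)

The bound $\mathcal W[\phi_*]\le\rho^{4m}/2$ was derived in the main text. To check the voltage condition, use $\sum_{j=1}^m\sin^{-2}[\pi(2j-1)/2m]=m^2$. This gives

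$$\langle\dot\phi_*^2\rangle\le\frac{8m^2\omega_{\rm d}^2\rho^2}{1-\rho^{4m}},$$

so the condition holds whenever $\rho^{4m}\le1/2$.

Expanding $1/|P|$ in powers of $\rho^{2m}$ shows that the harmonics of $u$ with $|k|>(2l-1)m$ carry weight $O(\rho^{4ml})$. The weight $\mathcal W[\phi_*]$ is thus concentrated at $|k|\le3m$, and the growth of the structure factors does not offset the gain.

### Lower bound

We may assume $\mathcal W\le\rho^{4m}/2$. Passing to a subsequence, let $\rho\to\bar\rho<1$. Fix a number $L$ with $1<L<1/\bar\rho$. Since $\rho^m\to0$, we have $m\rho^{2m}\to0$ and $(L\rho)^{2m-1}\to0$.

*Step 1: factorization.* Write $u=P+Q$, where $P$ now denotes the part of $u$ with $|k|\le m$. Then $\langle|Q|^2\rangle=\mathcal W$. Let a prime denote the derivative with respect to $\omega_{\rm d}t$. The voltage condition gives $\langle|Q'|^2\rangle\le\langle|u'|^2\rangle\le4m^2$. Hence

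$$\max|Q|^2\le\mathcal W+2\pi\langle|QQ'|\rangle\le\mathcal W+4\pi m\sqrt{\mathcal W}\to0 .$$

So $P=u(1-Q/u)$ has no zeros on the unit circle, and its winding number is zero. By the argument principle, it factorizes as

$$P=\mathcal P\prod_{j=1}^m(1-\xi_jz)\prod_{j=m+1}^{2m}(1-\xi_j^*/z),\qquad|\xi_j|<1,$$

with a constant $\mathcal P$.

The fundamental of $2\arg P$ has amplitude $2|\sum_{j\le m}\xi_j-\sum_{j>m}\xi_j|$. We choose the origin of time so that this difference is real. Since $|2\arg P-\phi|\le\pi|Q|$, we obtain

$$a\le2\sum_{j=1}^{2m}|{\rm Re}\,\xi_j|+\pi\sqrt{2\mathcal W}.\tag{S5}$$

*Step 2: a polynomial with small coefficients.* Let $R(z)=\prod_{j=1}^{2m}(1-\xi_jz)$. On the unit circle, $|P|=|\mathcal P||R|$. The function $\ln R$ is analytic in the disk and vanishes at the origin. So $\ln|R|=\ln|P|-\langle\ln|P|\rangle$, and

$$\langle|\ln R|^2\rangle=2\langle(\ln|R|)^2\rangle\le2\langle(\ln|P|)^2\rangle\le2\mathcal W\,[1+o(1)].$$

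The last step uses $\big||P|-1\big|\le|Q|$.

On the circle, $|R|=1+o(1)$ uniformly, and $|R-1|\le|\ln R|\max(1,|R|)$. Therefore $\sum_{k=1}^{2m}|R_k|^2\le2\mathcal W[1+o(1)]$. The Cauchy–Schwarz inequality now gives

$$|R(z)-1|\le d\,|z|^{2m}\quad\text{for }|z|\geq L,\qquad d^2=\frac{2\mathcal W\,[1+o(1)]}{1-L^{-2}} .\tag{S6}$$

In particular, $d=O(\rho^{2m})$.

*Step 3: from coefficients to roots.* The identity $\int_0^\infty\ln|1+\xi^2x^2|\,x^{-2}dx=\pi|{\rm Re}\,\xi|$ yields

$$2\sum_j|{\rm Re}\,\xi_j|=\frac2\pi\int_0^\infty\ln|R(ix)R(-ix)|\,\frac{dx}{x^2}.\tag{S7}$$

By Eq. (S6), the range $x\geq L$ contributes at most

$$\frac4\pi\int_0^\infty\ln(1+d\,x^{2m})\,\frac{dx}{x^2}=\frac{4\,d^{1/2m}}{\sin(\pi/2m)} .$$

For $x\le L$, note that $R(z)R(-z)-1$ is even and vanishes at the origin. By the Schwarz lemma, its modulus is at most $(|z|/L)^2[(1+dL^{2m})^2-1]$. This range therefore contributes at most $O(dL^{2m-1})=o(\rho)$. The last term of Eq. (S5) is also $o(\rho)$.

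Multiplying Eq. (S5) by $\frac14\sin(\pi/2m)$, we find $\rho\le d^{1/2m}+o(\rho/m)$. Hence $d^2\geq\rho^{4m}[1-o(1)]$, and Eq. (S6) gives

$$\mathcal W\geq(1-L^{-2})\,\frac{\rho^{4m}}2\,[1-o(1)].$$

Letting $L\to1/\bar\rho$ completes the proof. ∎

---

## References

[1] G. Catelani, R. J. Schoelkopf, M. H. Devoret, and L. I. Glazman, Phys. Rev. B **84**, 064517 (2011).

[2] M. McEwen *et al.*, Phys. Rev. Lett. **133**, 240601 (2024).

[3] M. Kishmar, P. D. Kurilovich, A. Klots, T. Connolly, I. L. Aleiner, and V. D. Kurilovich, arXiv:2505.00769.

[4] S. Chowdhury, M. Hays, S. R. Jha, K. Serniak, T. P. Orlando, J. A. Grover, and W. D. Oliver, arXiv:2505.00773.

[5] P. D. Kurilovich *et al.*, arXiv:2501.09161.

[6] K. Lewellen *et al.*, Newton **2**, 100434 (2026).

[7] S. Deve, M. Villiers, M. A. Morssink, R. C. Dekker, and G. A. Steele, arXiv:2607.14344.

[8] H. Guo and D. Chowdhury, arXiv:2608.12454.

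[9] J. Gabelli and B. Reulet, arXiv:1205.3638.

[10] K. Viebahn *et al.*, Phys. Rev. X **11**, 011057 (2021).

[11] Y. Murakami *et al.*, arXiv:2301.10379.

[12] Y. Chen, Z. Zhu, and K. Viebahn, arXiv:2410.12308.

[13] M. Houzet, K. Serniak, G. Catelani, M. H. Devoret, and L. I. Glazman, Phys. Rev. Lett. **123**, 107704 (2019).

[14] L. S. Brown, Phys. Rev. D **46**, R4125 (1992).

[15] P. K. Tien and J. P. Gordon, Phys. Rev. **129**, 647 (1963).

[16] P. Kwiat, H. Weinfurter, T. Herzog, A. Zeilinger, and M. A. Kasevich, Phys. Rev. Lett. **74**, 4763 (1995).

[17] V. Vadimov, Y. Sunada, and M. Möttönen, arXiv:2504.06877.

[18] B. Ann *et al.*, arXiv:2511.22930.

[19] D. Cox, J. Little, and D. O'Shea, *Using Algebraic Geometry* (Springer, 2005), Chap. 3.

[20] P. Griffiths and J. Harris, *Principles of Algebraic Geometry* (Wiley, 1978), Chap. 5.
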